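\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Quadrics as images of toric varieties]{Images of toric varieties, smooth quadrics, and Frobenius direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we ask when a smooth quadric in positive characteristic is the image of a projective space or, more generally, of a complete toric variety. We allow inseparable morphisms of any degree. We prove that in odd characteristic no smooth quadric of dimension at least three is such an image. In characteristic two, where every smooth quadric of odd dimension is an image of projective space, we rule out all even dimensions greater than two except six. It follows that in odd characteristic Lazarsfeld's theorem on images of projective space holds for all smooth complete intersections, with no separability hypothesis. The proof counts the free summands and the spinor summands of iterated Frobenius direct images. A toric cover would turn these counts into a solution by exponential polynomials of an explicit functional equation, and we show that there is none.
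\end{abstract}
\maketitle

\section*{Introduction}

The problem of deciding which smooth varieties are images of projective space goes back to Remmert and Van de Ven. Over the complex numbers it was solved by Lazarsfeld \cite{laz}: the only such variety of positive dimension is projective space itself. Occhetta and Wi\'sniewski \cite{ow} reached the same conclusion for smooth projective images of complete toric varieties, provided the image has Picard number one. Much less is known in positive characteristic, where the morphism may be inseparable. Here we treat the basic test case, in which the target is a quadric.

To be precise, let $k$ be an algebraically closed field of characteristic $p>0$, let $n\geq1$, and let $Q^n\subset\bp^{n+1}$ be the smooth quadric defined by
$$
f=\begin{cases}
x_0x_1+x_2x_3+\cdots+x_nx_{n+1} & \text{for $n$ even,}\\
x_0x_1+x_2x_3+\cdots+x_{n-1}x_n+x_{n+1}^2 & \text{for $n$ odd.}
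\end{cases}
$$
The quadrics $Q^1$ and $Q^2$ are toric. For $n\geq3$ the known obstructions require a hypothesis on the morphism. Lazarsfeld's argument excludes separable surjections $\bp^n\to Q^n$ (see \cite[V.3]{kollar}). The image of a projective toric variety under a finite morphism of degree prime to $p$ satisfies Bott vanishing \cite{kt}, and $Q^n$ does not \cite{btlm}. These hypotheses cannot simply be dropped. When $p=2$ and $n$ is odd, the formula
\begin{equation}\label{E:tango}
(u_0:\cdots:u_n)\longmapsto(u_0^2:\cdots:u_n^2:u_0u_1+\cdots+u_{n-1}u_n)
\end{equation}
defines a finite morphism $\bp^n\to Q^n$. For $n=5$ it gives rise to Tango's bundle of rank two \cite{tango}. Nor does topology stand in the way: for odd $n$ there are continuous maps of nonzero degree from complex projective $n$-space to the complex quadric of the same dimension \cite{ps}.

One is led to ask whether such morphisms exist in odd characteristic. As far as we know, this has been open even for $n=3$. There it asks whether five forms of the same positive degree in four variables, with no nontrivial common zero, can have squares that sum to zero. Our main result gives the answer for all $n$ and for every toric source.

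\begin{theorem}\label{T:main}
If $p$ is odd and $n\geq3$, there is no surjective morphism from a complete toric variety onto $Q^n$.
\end{theorem}

The same proof gives the following in characteristic two.

\begin{theorem}\label{T:two}
If $p=2$ and $n$ is even, with $n\neq2,6$, there is no surjective morphism from a complete toric variety onto $Q^n$.
\end{theorem}

The one pair that we leave undecided is $(p,n)=(2,6)$. When the source is projective space nothing is left undecided, and we obtain Lazarsfeld's theorem for complete intersections.

\begin{theorem}\label{T:proj}
\begin{enumerate}
\item A nonconstant morphism $\bp^n\to Q^n$ exists if and only if $n=1$, or $p=2$ and $n$ is odd.
\item Let $p$ be odd and let $X$ be a smooth complete intersection of positive dimension in some projective space. If there is a surjective morphism $\bp^n\to X$, then $X\cong\bp^n$.
\end{enumerate}
\end{theorem}

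The proof compares two descriptions of the iterated Frobenius direct images of a toric cover. On the toric side they split into modules of rank one whose multiplicities are governed by polytopes; see Thomsen \cite{thomsen} and Bruns \cite{bruns}. On the quadric they split into free modules and spinor modules, with multiplicities studied by Langer \cite{langer} and Achinger \cite{achinger}. We derive the part of their results that we need by the method of Jordan blocks of Han and Monsky \cite{hm}.

The closest earlier work is Trivedi's theory of the Hilbert--Kunz density function, and the limits taken below are variants of her construction. For a polarized toric variety this function is piecewise polynomial \cite{mt}, whereas her description of it for quadrics involves infinitely many pieces \cite{trivedi}. What we add is that a finiteness property of this kind descends along an arbitrary toric cover, and that it fails for quadrics in every odd characteristic, however small compared with the dimension.

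The plan of the paper is the following. In section 1 we attach two generating functions to each maximal Cohen--Macaulay module on the cone over $Q^n$, and we show that Frobenius acts on them through a $2\times2$ matrix of polynomials. We compute what is needed of this matrix in section 2. In section 3 we show that a toric cover produces exponential polynomials that satisfy a system of functional equations. In section 4 we analyze this system and deduce Theorems \ref{T:main}, \ref{T:two} and \ref{T:proj}.

\section{Maximal Cohen--Macaulay modules on the quadric cone}

In this section we set up the two generating functions that will be used throughout. Until the proof of Theorem \ref{T:proj} we assume that $n\geq3$, and that $p$ is odd or $n$ is even. We write
$$
P=k[x_0,\dots,x_{n+1}],\qquad R=P/(f),\qquad m=n+1,\qquad a=\frac{n(p-1)}{2}.
$$
Thus $m=\dim R$, and $a$ is an integer. Let $\fm\subset P$ be the ideal of the variables.

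All modules over $P$ and $R$ are finitely generated and graded by $\bq$. Such a module is a finite sum of shifts of $\bz$-graded modules, and the Krull--Schmidt theorem holds. We use a real variable $s$, and we always write $y=e^s$. The Hilbert series of $M$ is
$$
H_M(s)=\sum_{t\in\bq}(\dim_kM_t)\,e^{ts},\qquad s<0.
$$
We abbreviate ``maximal Cohen--Macaulay'' to MCM.

Fix a nonzero finite dimensional module $\Delta$ over the Clifford algebra of $f$. Clifford multiplication is an endomorphism $\gamma$ of $P\otimes\Delta$, given by a matrix of linear forms, with $\gamma^2=f$. Put
$$
\Sigma=\coker\bigl(\gamma:P(-1)\otimes\Delta\to P\otimes\Delta\bigr).
$$
The indecomposable summands of $\Sigma$ are called the \emph{spinor modules}. They are generated in degree zero, and each has a resolution of the form $0\to P(-1)^\rho\to P^\rho$. We recall the classification due to Kn\"orrer \cite{knorrer} and to Buchweitz, Eisenbud and Herzog \cite{beh}; the second reference includes characteristic two.

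\begin{theorem}\label{T:class}
Every indecomposable graded MCM $R$-module is a shift of $R$ or of a spinor module. Up to isomorphism there is one spinor module if $n$ is odd. If $n$ is even there are two, and they are exchanged by the automorphism $x_0\leftrightarrow x_1$ of $R$.
\end{theorem}

\begin{definition}
Let $M$ be an MCM $R$-module. Write $M=M'\oplus M''$, where $M'$ is free and $M''$ is a sum of shifts of spinor modules. We define
$$
A_M=H_{M'/\fm M'},\qquad B_M=H_{M''/\fm M''}.
$$
\end{definition}

These are finite sums of exponentials. They are additive in $M$, and they are multiplied by $e^{ts}$ when $M$ is replaced by $M(-t)$. The Hilbert series of $R$ is $(1+y)/(1-y)^m$, and that of a spinor module with $\rho$ generators is $\rho/(1-y)^m$. Hence
\begin{equation}\label{E:hilb}
(1+y)A_M+B_M=(1-y)^mH_M.
\end{equation}

Both functions can be read from a matrix factorization of $f$, which need not be minimal. By a matrix factorization we mean a pair of maps of graded free $P$-modules, $\varphi:G_1\to G_0$ of degree $0$ and $\psi:G_0\to G_1$ of degree $2$, whose two composites are multiplication by $f$. A bar denotes reduction modulo $\fm$.

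\begin{lemma}\label{L:mf}
If $M=\coker\varphi$, then $A_M$ is the Hilbert series of $\bar G_0/\ker\bar\psi$, and $B_M$ is the Hilbert series of $\ker\bar\psi/\im\bar\varphi$.
\end{lemma}

\begin{proof}
By \cite{eisenbud}, the factorization is a direct sum of pieces of three kinds. There are shifts of $(1,f)$, which have zero cokernel, and shifts of $(f,1)$, which have free cokernel. The remaining piece has $\bar\varphi=\bar\psi=0$, and its cokernel has no free summand. The assertion is immediate for each of the three kinds.
\end{proof}

\begin{definition}
The \emph{Frobenius direct image} $F_*M$ of a module $M$ is the group $M$, with the action $r\cdot v=r^pv$ and the grading $(F_*M)_t=M_{pt}$.
\end{definition}

The functor $F_*$ is exact and preserves MCM modules. Since $k$ is perfect, $H_{F_*M}(ps)=H_M(s)$. We define four polynomials in $y$ by
\begin{align*}
A_1&=A_{F_*R}(ps),& A_2&=A_{F_*\Sigma}(ps)/\dim\Delta,\\
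B_1&=B_{F_*R}(ps),& B_2&=B_{F_*\Sigma}(ps)/\dim\Delta.
\end{align*}

\begin{proposition}\label{P:frob}
For every MCM $R$-module $M$,
\begin{align*}
A_{F_*M}(ps)&=A_1\,A_M(s)+A_2\,B_M(s),\\
B_{F_*M}(ps)&=B_1\,A_M(s)+B_2\,B_M(s).
\end{align*}
\end{proposition}

\begin{proof}
Both sides are additive in $M$. Since $F_*(M(-t))=(F_*M)(-t/p)$, both sides are multiplied by $e^{ts}$ under the shift $M\mapsto M(-t)$. By Theorem \ref{T:class} it is therefore enough to consider $R$ and the spinor modules.

The formulas hold for $R$ and for $\Sigma$ by definition. Frobenius commutes with the automorphism $x_0\leftrightarrow x_1$, so each side takes the same value on all spinor modules. As $\Sigma$ is a nonzero sum of spinor modules, the formulas hold for each of them.
\end{proof}

\section{The Frobenius direct images of the free and spinor modules}

Our aim in this section is the following description of the four polynomials. In odd characteristic the range of exponents in it is known from \cite{langer} and \cite{achinger}. We include a proof because we also need information about the coefficients.

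\begin{theorem}\label{T:poly}
There are positive numbers $w_0,\dots,w_{p-1}$, with $w_i=w_{p-1-i}$, such that
\begin{align}
B_2&=y^a\sum_{i=0}^{p-1}w_iy^i,\label{E:B2}\\
B_1&=y^a\sum_{i=1}^{p-1}(w_{i-1}+w_i)y^i,\label{E:B1}\\
A_1&=(1+y)A_2+w_0y^a.\label{E:A1}
\end{align}
If $p$ is odd, then $w_0\leq w_1$ and $w_2\leq5w_0$. If $(p,n)=(3,5)$, then $w_0=21$.
\end{theorem}

We first record the consequence that will be used later. Put $c=w_0$, and let $b_i$ be the coefficient of $y^{a+i}$ in $B_1$.

\begin{corollary}\label{C:poly}
We have $c>0$ and
$$
A_1-(1+y)A_2=cy^a,\qquad (1+y)B_2-B_1=cy^a(1+y^p).
$$
The lowest term of $B_1$ is $b_1y^{a+1}$, with $b_1>0$, and $0\leq b_2\leq3b_1$.
\end{corollary}

\begin{proof}
The identities follow from (\ref{E:B2})--(\ref{E:A1}) and $w_{p-1}=w_0$. We have $b_1=w_0+w_1$. If $p=2$ then $b_2=0$. If $p$ is odd then $b_2=w_1+w_2\leq w_1+5w_0\leq3(w_0+w_1)$.
\end{proof}

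To prove Theorem \ref{T:poly} we translate it into a statement about Jordan blocks. A finite dimensional graded vector space with a homogeneous operator of positive degree is a direct sum of cyclic graded submodules. We call these its \emph{blocks}. Their lengths and the degrees of their generators are uniquely determined. Let
$$
D=P/(x_0^p,\dots,x_{n+1}^p).
$$
Then $f^p=0$ on $D$, and $\gamma^{2p}=0$ on $D\otimes\Delta$.

\begin{lemma}\label{L:count}
Assign to a block generated in degree $g$ the weight $y^g$.
\begin{enumerate}
\item The blocks of $f$ on $D$ of length $p$ have total weight $A_1$, and those of smaller length have total weight $B_1$.
\item The blocks of $\gamma$ on $D\otimes\Delta$ of length $2p$ have total weight $(\dim\Delta)A_2$, and those of smaller length have total weight $(\dim\Delta)B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $P$-module $F_*P$ is free, and its reduction modulo $\fm$ is $F_*D$. If $(\varphi,\psi)$ is a matrix factorization of $f$ with cokernel $M$, then $(F_*\varphi,F_*(f^{p-1}\psi))$ is one with cokernel $F_*M$. Starting from $(f,1)$ and $(\gamma,\gamma)$, and reducing modulo $\fm$, we obtain the pair $(f,f^{p-1})$ on $D$ and the pair $(\gamma,\gamma^{2p-1})$ on $D\otimes\Delta$, with all degrees divided by $p$. Now apply Lemma \ref{L:mf} and compute the two subquotients block by block.
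\end{proof}

The essential point is that the short blocks are symmetric about the middle degree of $D$, which is
$$
\omega=\frac{(n+2)(p-1)}{2}=a+p-1.
$$

\begin{lemma}\label{L:fblocks}
Every block of $f$ on $D$ of length $l<p$ is generated in degree $\omega-l+1$.
\end{lemma}

\begin{proof}
Consider finite dimensional graded modules over the Hopf algebra $k[T]/(T^p)$, where $T$ has degree $2$ and acts on a tensor product by $T\otimes1+1\otimes T$. Let $V_l$ be the block of length $l$ generated in degree $1-l$, and put $V_0=0$. Call a module \emph{balanced} if it is a sum of copies of $V_1,\dots,V_{p-1}$ and of free modules with arbitrary shifts. A summand of a balanced module is balanced. We claim that a tensor product of balanced modules is balanced.

First, the tensor product of a free module with any module is free. Next,
\begin{equation}\label{E:cg}
V_2\otimes V_l\cong V_{l+1}\oplus V_{l-1}\qquad(1\leq l\leq p-1).
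\end{equation}
Indeed, if $v$ and $v'$ generate the two factors, then
$$
T^l(v\otimes v')=l\,Tv\otimes T^{l-1}v'\neq0.
$$
So the block generated in the lowest degree is $V_{l+1}$. The tensor product is generated by $v\otimes v'$ and $Tv\otimes v'$, so it has at most one other block. Counting dimensions in each degree shows that the remainder is $V_{l-1}$.

By (\ref{E:cg}), tensoring with $V_2$ preserves balanced modules, and each $V_l$ with $1\leq l<p$ is a summand of $V_2^{\otimes(l-1)}$. This proves the claim.

Now $D$, with $T$ acting as $f$, is a tensor product of modules of the following two kinds. The first is $k[x,x']/(x^p,x'^p)$ with $T=xx'$. Its blocks are generated by $1$, with length $p$, and by $x^i$ and $x'^i$ for $1\leq i\leq p-1$, with length $p-i$. It becomes balanced when its degrees are lowered by $p-1$.

The second is $k[x]/(x^p)$ with $T=x^2$. It occurs only when $n$ is odd, and then $p$ is odd by our assumption. Its blocks are generated by $1$ and $x$, with lengths $(p+1)/2$ and $(p-1)/2$. It becomes balanced when its degrees are lowered by $(p-1)/2$.

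Hence $D$ becomes balanced when its degrees are lowered by $\omega$, which is the assertion of the lemma.
\end{proof}

\begin{lemma}\label{L:gblocks}
Every block of $\gamma$ on $D\otimes\Delta$ of length less than $2p$ has odd length $2j+1$, and it is generated in degree $\omega-j$.
\end{lemma}

\begin{proof}
Under $f=\gamma^2$, the space $D\otimes\Delta$ is a sum of copies of $D$, so Lemma \ref{L:fblocks} applies to it. A block of $\gamma$ of length $\ell$ generated in degree $g$ splits into a block of $f$ of length $\lceil\ell/2\rceil$ generated in degree $g$, and one of length $\lfloor\ell/2\rfloor$ generated in degree $g+1$.

If $\ell<2p$ were even, these would be two blocks of the same length less than $p$ generated in different degrees, contrary to Lemma \ref{L:fblocks}. So $\ell=2j+1$ with $0\leq j\leq p-1$. We apply Lemma \ref{L:fblocks} to the first of the two blocks if $j<p-1$, and to the second if $j=p-1$. In both cases it gives $g=\omega-j$.
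\end{proof}

\begin{proof}[Proof of Theorem \ref{T:poly}]
For $0\leq i\leq p-1$, let $w_i\dim\Delta$ be the number of blocks of $\gamma$ of length $2(p-i)-1$. By Lemma \ref{L:gblocks} these are generated in degree $a+i$, and they account for all blocks of length less than $2p$. With Lemma \ref{L:count} this gives (\ref{E:B2}).

Under $f$, such a block splits into a block of length $p-i$ generated in degree $a+i$ and, if $i<p-1$, a block of length $p-i-1$ generated in degree $a+i+1$. A block of $\gamma$ of length $2p$ splits into two blocks of length $p$ generated in consecutive degrees. Collecting the blocks of $f$ of length less than $p$ gives (\ref{E:B1}), and collecting those of length $p$ gives (\ref{E:A1}).

It remains to study the numbers $w_i$. Equation (\ref{E:hilb}) for $F_*\Sigma$, evaluated at $ps$, reads
$$
(1+y^p)A_2+B_2=(1+y+\cdots+y^{p-1})^m.
$$
Any $p$ consecutive powers of $y$ form a basis of $\bq[y]/(1+y^p)$. The $w_i$ are therefore determined by
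\begin{equation}\label{E:cong}
\sum_{i=0}^{p-1}w_iy^{a+i}\equiv(1+y+\cdots+y^{p-1})^m\pmod{1+y^p}.
\end{equation}
If $p=2$, then $a=n/2$ and the right side is congruent to $(2y)^{a}(1+y)$. So $w_0=w_1=2^{a}$, and the proof is complete in this case.

Let $p=2h+1$ be odd, so that $a=(m-1)h$, and put $\theta=y^{-h}+\cdots+y^h$. For $r\geq1$ define numbers $w_i^{(r)}$ by
$$
\theta^r\equiv\sum_{i=0}^{p-1}w_i^{(r)}y^{i-h}\pmod{1+y^p}.
$$
Then $w_i^{(1)}=1$, and $w_i=w_i^{(m)}$ by (\ref{E:cong}). The symmetry $y\mapsto y^{-1}$ shows that $w_i^{(r)}=w_{p-1-i}^{(r)}$. Extend the definition to all $i\in\bz$ by $w^{(r)}_{i+p}=-w^{(r)}_i$, so that $w^{(r)}_{-1-i}=-w^{(r)}_i$. Multiplying by $\theta$ we find, for $0\leq i\leq h$,
\begin{equation}\label{E:rec}
w_i^{(r+1)}=\sum_{j=i-h}^{i+h}w_j^{(r)}=\sum_{j=h-i}^{h+i}w_j^{(r)}.
\end{equation}
The second equality holds because the terms with $i-h\leq j\leq h-i-1$ cancel in pairs.

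By induction on $r$, it follows that $0<w_0^{(r)}\leq w_1^{(r)}\leq\cdots\leq w_h^{(r)}$. Each term of the last sum in (\ref{E:rec}) is then at most $w_h^{(r)}=w_0^{(r+1)}$. Thus $w_i\leq(2i+1)w_0$ for $0\leq i\leq h$. This gives $w_2\leq5w_0$ when $p\geq5$, and when $p=3$ we have $w_2=w_0$.

Finally, for $p=3$ the recursion (\ref{E:rec}) gives the following values of $(w_0^{(r)},w_1^{(r)})$ for $r=1,\dots,6$:
$$
(1,1),\quad(1,3),\quad(3,5),\quad(5,11),\quad(11,21),\quad(21,43).
$$
So $w_0=21$ when $n=5$.
\end{proof}

\noindent{\bf Remark.} For $p=n=3$ the values of $A_1,A_2,B_1,B_2$ at $y=1$ are $65,30,32,21$. The matrix in Proposition \ref{P:frob} then has eigenvalues $81$ and $5$, and $(15,8)$ is an eigenvector for the first. This recovers the known value $23/19$ of the Hilbert--Kunz multiplicity of $R$, which is a convenient check on our normalizations.

\section{Toric covers and exponential polynomials}

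We now bring in the toric variety. The finiteness that it imposes is expressed by the following notion.

\begin{definition}
An \emph{exponential polynomial} is a finite sum
$$
g(s)=\sum_{x\in\br}g_x(s)e^{xs},\qquad g_x\in\br[s].
$$
We call $g_x$ the \emph{coefficient of $g$ at $x$}, and we call $x$ a \emph{frequency} of $g$ if $g_x\neq0$.
\end{definition}

The coefficients are uniquely determined by the values of $g$ on any open interval. This section is devoted to the proof of the following statement.

\begin{theorem}\label{T:system}
Suppose that there is a surjective morphism from a complete toric variety onto $Q^n$. Then there are exponential polynomials $\alpha$ and $\beta$ such that
\begin{align}
(1+y)\alpha(s)+\beta(s)&=(1-y)^m,\label{E:sys1}\\
\alpha(ps)&=A_1\alpha(s)+A_2\beta(s),\label{E:sys2}\\
\beta(ps)&=B_1\alpha(s)+B_2\beta(s).\label{E:sys3}
\end{align}
\end{theorem}

Exponential polynomials enter through a classical fact about polytopes.

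\begin{lemma}\label{L:polytope}
Let $C\subset\br^m$ be a convex polytope and let $d$ be a linear form on $\br^m$. Then $s^m\int_Ce^{s\,d(u)}\,du$ is an exponential polynomial.
\end{lemma}

\begin{proof}
After triangulating, we may assume that $C$ is an $m$-simplex. Let $t_0,\dots,t_m$ be the values of $d$ at its vertices. By the Hermite--Genocchi formula, the expression equals $m!\operatorname{vol}(C)$ times the divided difference of the function $t\mapsto e^{st}$ at $t_0,\dots,t_m$. A divided difference, with repeated nodes allowed, is a fixed linear combination of the values and derivatives of the function at the nodes. So the expression is a linear combination of functions $s^ie^{st_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:system}]
Let $\phi:Y\to Q^n$ be the morphism. We may assume that $Y$ is normal. We proceed in three steps.

\medskip
\noindent{\bf Step 1: The section ring.} Put $L=\phi^*\mathcal O(1)$ and
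$$
S=\bigoplus_{t\geq0}H^0(Y,L^t)=\bigoplus_{t\geq0}H^0\bigl(Q^n,(\phi_*\mathcal O_Y)(t)\bigr).
$$
Since $\phi$ is proper and surjective, $S$ is a finite graded extension of $R$. In particular $\dim S=m$.

The line bundle $L$ comes from a torus invariant divisor. So $H^0(Y,L^t)$ has a basis of characters indexed by the lattice points of $t\Pi$, for a fixed rational polytope $\Pi$ \cite[\S3.4]{fulton}. Thus
$$
S=k[\sigma\cap\Lambda],
$$
where $\sigma$ is the cone over $\Pi\times\{1\}$ and $\Lambda$ is the group of lattice points in the linear span of $\sigma$. The rank of $\Lambda$ is $\dim S$, and we identify $\Lambda$ with $\bz^m$. The grading of $S$ is given by an integral linear form $d$.

By Hochster's theorem \cite{hochster} the normal monoid algebra $S$ is Cohen--Macaulay. Hence $S$ is an MCM $R$-module, and so is $F_*^eS$ for every $e\geq0$. We stress that no compatibility between the subring $R$ and the monomial structure of $S$ is assumed, apart from the grading.

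\medskip
\noindent{\bf Step 2: The decomposition of $F_*^eS$.} Write $\sigma=\{u:\ell_i(u)\geq0\text{ for all }i\}$, with finitely many integral linear forms $\ell_i$. For $u\in\br^m$, let $N_u$ be the graded $S$-submodule of $k[\Lambda]$ spanned by the monomials $\chi^\lambda$ with $\lambda+u\in\sigma$. This condition says that $\ell_i(\lambda)\geq-\lfloor\ell_i(u)\rfloor$ for all $i$. So $N_u$ depends only on the integers $\lfloor\ell_i(u)\rfloor$.

These integers cut the cube $[0,1)^m$ into finitely many convex cells $C_j$, each defined by finitely many linear inequalities. On $C_j$ the module $N_u$ is a fixed module $N_j$.

Let $q=p^e$. Extraction of $q$-th roots identifies $F_*^eS$ with $k[\sigma\cap q^{-1}\Lambda]$ as a graded $S$-module. Sorting the monomials by their classes modulo $\Lambda$, we obtain
\begin{equation}\label{E:toric}
F_*^eS\;\cong\;\bigoplus_j\ \bigoplus_{u\in C_j\cap q^{-1}\Lambda}N_j(-d(u)).
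\end{equation}
This is in particular an isomorphism of graded $R$-modules. We discard the cells that do not meet $q^{-1}\Lambda$ for any $e$; they have empty interior and hence measure zero. For each remaining cell, a shift of $N_j$ is a summand of some $F_*^eS$, so $N_j$ is an MCM $R$-module.

\medskip
\noindent{\bf Step 3: Passage to the limit.} By (\ref{E:toric}),
$$
q^{-m}A_{F_*^eS}(s)=\sum_jA_{N_j}(s)\;q^{-m}\!\!\sum_{u\in C_j\cap q^{-1}\Lambda}\!\!e^{s\,d(u)}.
$$
The inner sums are Riemann sums. So for each $s$, as $e\to\infty$, the left side tends to
$$
A_\infty(s)=\sum_jA_{N_j}(s)\int_{C_j}e^{s\,d(u)}\,du.
$$
In the same way $q^{-m}B_{F_*^eS}$ tends to a function $B_\infty$ given by the analogous formula. By Lemma \ref{L:polytope}, $s^mA_\infty$ and $s^mB_\infty$ are exponential polynomials.

Put $\kappa=2A_S(0)+B_S(0)>0$. Equation (\ref{E:hilb}) for $S$ shows that, for $s<0$,
$$
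q^{-m}H_{F_*^eS}(s)=q^{-m}H_S(s/q)\longrightarrow\kappa\,(-s)^{-m}.
$$
We define
$$
\alpha=\kappa^{-1}(-s)^mA_\infty,\qquad\beta=\kappa^{-1}(-s)^mB_\infty.
$$
Dividing (\ref{E:hilb}) for $F_*^eS$ by $q^m$ and passing to the limit gives (\ref{E:sys1}) for $s<0$, and hence for all $s$. Doing the same with Proposition \ref{P:frob} for $M=F_*^eS$ gives
\begin{align*}
p^mA_\infty(ps)&=A_1A_\infty(s)+A_2B_\infty(s),\\
p^mB_\infty(ps)&=B_1A_\infty(s)+B_2B_\infty(s).
\end{align*}
After multiplication by $\kappa^{-1}(-s)^m$, these are (\ref{E:sys2}) and (\ref{E:sys3}).
\end{proof}

\section{The functional equations and the images of projective space}

In this last section we show that the system found above can be solved in only one case, and we then draw the geometric conclusions.

\begin{theorem}\label{T:nosol}
If exponential polynomials $\alpha$ and $\beta$ satisfy \eqref{E:sys1}--\eqref{E:sys3}, then $(p,n)=(2,6)$.
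\end{theorem}

We begin by locating the frequencies. This is the one place where we use that there are only finitely many of them.

\begin{lemma}\label{L:freq}
For such $\alpha$ and $\beta$, every frequency of $\beta$ is an integer or is equal to $n/2$ or $n/2+1$.
\end{lemma}

\begin{proof}
We eliminate $\beta$ from (\ref{E:sys2}) by means of (\ref{E:sys1}). By Corollary \ref{C:poly} the result is
$$
\alpha(ps)=cy^a\alpha(s)+(1-y)^mA_2.
$$
The last term has only integer frequencies. Let $x$ be a frequency of $\alpha$ that is not an integer. Since $c\neq0$ and $a\in\bz$, the number $x+a$ is a frequency of the right side. Hence
$$
x'=\frac{x+a}{p}=\frac n2+\frac1p\Bigl(x-\frac n2\Bigr)
$$
is again a frequency of $\alpha$. It is not an integer, because $x=px'-a$. If $x\neq n/2$, repeating this step produces infinitely many distinct frequencies, which is impossible. So the frequencies of $\alpha$ lie in $\bz\cup\{n/2\}$, and the lemma follows from (\ref{E:sys1}).
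\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nosol}]
We multiply (\ref{E:sys3}) by $1+y$ and eliminate $\alpha$ by means of (\ref{E:sys1}). By Corollary \ref{C:poly} we get
\begin{equation}\label{E:beta}
(1+y)\beta(ps)=cy^a(1+y^p)\beta(s)+(1-y)^mB_1.
\end{equation}
Since $B_1\neq0$, we have $\beta\neq0$. Let $\xi$ be the least frequency of $\beta$. The least frequencies of the three terms of (\ref{E:beta}) are, in order,
$$
p\xi,\qquad a+\xi,\qquad a+1.
$$

If $\xi<1$, then $p\xi=a+\xi$, so $\xi=n/2>1$, a contradiction. Thus $\xi\geq1$, and all frequencies of the right side are at least $a+1$. Since $n\geq3$ we have $a+1>p$, and so $\xi>1$. The lowest term of the right side is therefore $b_1y^{a+1}$. We conclude that
\begin{equation}\label{E:xi}
p\xi=a+1,
\end{equation}
and that the coefficient of $\beta$ at $\xi$ is the constant $b_1$.

By (\ref{E:xi}),
$$
\xi=\frac n2-\frac{n-2}{2p}<\frac n2.
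$$
Lemma \ref{L:freq} now shows that $\xi$ is an integer, and hence $\xi\geq2$. The same lemma shows that $\xi+1/p$ is not a frequency of $\beta$. Indeed, if $p$ is odd then $\xi+1/p\notin\frac12\bz$, and if $p=2$ then $n$ is even and all frequencies of $\beta$ are integers.

We next compare the coefficients of the two sides of (\ref{E:beta}) at $a+2=p\xi+1$. On the left, $\beta(ps)$ contributes nothing, by what we have just seen, and $y\beta(ps)$ contributes $b_1$. On the right, the second term contributes $b_2-mb_1$. The first term contributes $cb_1$ if $\xi=2$, and nothing if $\xi>2$.

\medskip
\noindent{\bf Case 1: $\xi>2$.} Then $b_2=(m+1)b_1\geq5b_1$. This contradicts the inequality $b_2\leq3b_1$ of Corollary \ref{C:poly}.

\medskip
\noindent{\bf Case 2: $\xi=2$.} Then $b_2=(m+1-c)b_1$. Equation (\ref{E:xi}) becomes $(n-4)(p-1)=2$, so $(p,n)$ is $(3,5)$ or $(2,6)$. For $(3,5)$ we have $m=6$ and, by Theorem \ref{T:poly}, $c=21$. This gives $b_2=-14b_1<0$, again contradicting Corollary \ref{C:poly}. Only $(2,6)$ remains.
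\end{proof}

Theorems \ref{T:main} and \ref{T:two} follow at once from Theorems \ref{T:system} and \ref{T:nosol}. We now drop the standing assumptions on $p$ and $n$, and turn to projective space.

\begin{proof}[Proof of Theorem \ref{T:proj}]
Recall that a nonconstant morphism from $\bp^n$ to a projective variety is finite.

(1) The conic $Q^1$ is isomorphic to $\bp^1$, and for $p=2$ and $n$ odd we have the morphism (\ref{E:tango}). Conversely, a nonconstant morphism $\bp^n\to Q^n$ is finite and surjective. It therefore induces a surjection on Chow groups with rational coefficients. If $n$ is even this is impossible, since the Chow group of $Q^n$ in dimension $n/2$ has rank two. If $n\geq3$ and $p$ are both odd, it is impossible by Theorem \ref{T:main}.

(2) The morphism is finite, so $\dim X=n$, and the $\ell$-adic cohomology of $X$ injects into that of $\bp^n$ for $\ell\neq p$. The powers of the hyperplane class of $X$ are nonzero, so $X$ has Euler characteristic $n+1$. The Euler characteristic of a smooth complete intersection depends only on its dimension and multidegree. It equals $n+1$ only for linear spaces and for quadrics of odd dimension \cite{em}. By part (1), a quadric can occur only when $n=1$, and then $X\cong\bp^1$.
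\end{proof}

\noindent{\bf Remarks.}

\noindent{\bf a.}\ For $p=2$ and $n$ odd the argument breaks down at Lemma \ref{L:fblocks}, as it must in view of (\ref{E:tango}). The operator $x^2$ is zero on $k[x]/(x^2)$, and its two blocks of length one lie in different degrees.

\noindent{\bf b.}\ For $(p,n)=(2,6)$ the system (\ref{E:sys1})--(\ref{E:sys3}) does have a solution, namely
$$
\alpha=(1-y)^3(1+y)(1-6y+y^2),\qquad\beta=16y^2(1-y)^3.
$$
So these equations cannot decide whether $Q^6$ is the image of a toric variety in characteristic two, and we do not know the answer.

\end{document}
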